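\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\Rn}{\mathbb R^n}
\newcommand{\E}{\mathbb E\,}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\title[A short proof of the $MM^*$-estimate]
{A short proof of the $MM^*$-estimate for non-symmetric convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be an $n$-dimensional convex body, not necessarily symmetric, and let
$d_K$ be its Banach--Mazur distance to the Euclidean ball. Write $M(K)$ for the
average of $\|\cdot\|_K$ over the unit sphere. We prove that after a suitable
affine transformation
\[
M(K)\cdot M(K^\circ)\le 4\pi\log_2^2(4d_K).
\]
Since $d_K\le n$, this contains Rudelson's estimate $Cn^{1/3}\log^a n$, and it
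also implies his bound for the distance between two convex bodies. The tools are
the Hermite expansion and Markov's inequality for polynomials.
\end{abstract}

\maketitle

\section{Introduction}

How far apart can two $n$-dimensional convex bodies be? Their Banach--Mazur
distance is
\[
d(K,D)=\inf\{\lambda\ge1 \mid T(K-y)\subset D-x\subset\lambda\, T(K-y)\},
\]
where $x,y$ range over $\Rn$ and $T$ over the invertible linear operators. Put
$d_K=d(K,B_2^n)$. For symmetric bodies John's theorem \cite{J} gives
$d_K\le\sqrt n$, hence $d(K,D)\le n$, and Gluskin's random polytopes \cite{Gl}
show that the order $n$ is attained. Without symmetry John's theorem gives
$d_K\le n$, which bounds the distance only by $n^2$.

Better bounds come from the $MM^*$-estimate. Let $h_K(x)=\max_{y\in K}\pr xy$ be
the support function of $K$. If $0$ is an interior point of $K$, let
$K^\circ=\{h_K\le1\}$ be the polar body and $\|\cdot\|_K=h_{K^\circ}$ the
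Minkowski functional. Denote by $M(K)$ and $M^*(K)=M(K^\circ)$ the averages of
$\|\cdot\|_K$ and $h_K$ over $S^{n-1}$. Their Gaussian counterparts are
\[
\ell(K)=\E\|g\|_K,\qquad \ell^*(K)=\E h_K(g),
\]
where $g=(g_1,\dots,g_n)$ is a standard Gaussian vector. The quantity $\ell^*(K)$
is defined for any position of the origin and is invariant under shifts. We have
$\ell(K)=M(K)\,\E|g|$ and $\E|g|\ge n^{-1/2}\sum_i\E|g_i|=\sqrt{2n/\pi}$, so
\begin{equation}\label{Ml}
M(K)M^*(K)\le\frac{\pi}{2n}\,\ell(K)\ell^*(K).
\end{equation}
Throughout, $|\cdot|$ is the Euclidean norm and $C,c,a$ are absolute constants.

By the work of Figiel and Tomczak-Jaegermann \cite{FTJ} and of Pisier (see
\cite{P}), a symmetric body has a linear image with $MM^*\le C\log(2d_K)$. For
general bodies and affine images, Banaszczyk, Litvak, Pajor and Szarek
\cite{BLPS} obtained the bound $C\sqrt{d_K}$, and showed that the simplex
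requires $c\log n$. Rudelson \cite[Theorem 2]{R} proved the bound
$Cn^{1/3}\log^a n$. He combined Pisier's theorem, the inverse Santal\'o inequality
and an estimate for sections of the difference body with an iteration over
subspaces.

Logarithmic bounds were found recently in the isotropic position. Bizeul and
Klartag \cite{BK} proved $C\log^3n$ using stochastic localization, an estimate for
the Kannan--Lov\'asz--Simonovits constant and E.~Milman's bound for the mean
width. Bizeul \cite{B} reached the optimal order $C\log n$. His proof rests on
stochastic localization and on a dimension-free bound for third moments of
log-concave measures, which comes from the work of Chen, Klartag and Letwin. (See
also Paouris and Pathak \cite{PP} for sharp mean width estimates.) Brazitikos and
Pandis \cite{BP} derived $C\log^2n$ without stochastic calculus, from the slicing
theorem and curvature estimates for centroid bodies. They treat symmetric bodies
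and describe the changes needed in general. The slicing theorem, in turn, now has
a short proof by optimal transport \cite{KM}.

We go back to Pisier's argument and show that one additional observation makes it
work without symmetry. None of the $MM^*$-estimates above is used, and neither are
volume inequalities or the theory of log-concave measures.

\begin{theorem}\label{main}
Every $n$-dimensional convex body has an affine image $K$, with $0$ in its
interior, such that
\[
\ell(K)\ell^*(K)\le 8n\log_2^2(4d_K).
\]
\end{theorem}

Inequality \eqref{Ml} and John's bound $d_K\le n$ give the following.

\begin{corollary}\label{cor}
In the same position,
\[
M(K)M^*(K)\le 4\pi\log_2^2(4d_K)\le 4\pi\log_2^2(4n)\le Cn^{1/3}.
\]
\end{corollary}

\begin{remarks}
1. Corollary \ref{cor} contains both $MM^*$-estimates of \cite{R}. Theorem 2 of
that paper was quoted above. Its Theorem 1 normalizes $M^*(K)\le1$ and bounds
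$M(K\cap E)$ by $\varepsilon^{-1}\log^2d_K$, up to logarithmic factors, for some
subspace $E$ of dimension at least $(1-\varepsilon)n$. Here one can take $E=\Rn$.

2. In terms of $n$, our bound is weaker than that of \cite{B} by one logarithm, and
it says nothing about the isotropic position. On the other hand, it depends only on
$d_K$.
\end{remarks}

The proof studies one function of a real variable,
\[
F(t)=\E\big\langle\nabla h_{K^\circ}(g),\,\nabla h_K(tg+\sqrt{1-t^2}\,g')\big\rangle,
\]
where $g'$ is an independent copy of $g$. In the position of minimal mean width,
$F'(0)=\ell(K)\ell^*(K)/n$. The two gradients lie in $K^\circ$ and $K$, so
$F\le1$. If $K$ is symmetric, then also $F\ge-1$, and $F'(0)$ is estimated by
truncating the Taylor series of $F$ and applying Bernstein's inequality. This is
the classical scheme behind Pisier's theorem, see \cite[Chapter 2]{P}. For a
general body it is the lower bound on $F$ that is missing.

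In Section 2 we show that $F$ is non-decreasing, because both vector fields are
gradients of convex functions. The computation is the one behind Hu's correlation
inequality for convex functions \cite{Hu}, \cite{Ha}; what is new here is its use
in place of symmetry. It gives $F(t)\ge F(0)$ for $t\ge0$, and $F(0)$ is controlled
by the choice of the origin. Now $0$ is an endpoint of the interval on which $F$ is
bounded, so in Section 3 we replace Bernstein's inequality by Markov's. This
accounts for the square of the logarithm. Theorem \ref{main} is proved in
Section 4. In Section 5 we deduce the distance estimate by the usual random
rotation argument.

\begin{theorem}\label{dist}
For any $n$-dimensional convex bodies $K$ and $D$,
\[
d(K,D)\le Cn\log_2^2(4d_K)\log_2^2(4d_D)\le Cn\log_2^4(4n).
\]
\end{theorem}

In particular $d(K,D)\le Cn^{4/3}$, which gives \cite[Corollary 2]{R}. The order
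$n\log^4n$ was first obtained in \cite{BK} and was improved to $n\log n$ in
\cite{B}.

\section{Correlation of gradients}

We recall the standard facts about Hermite expansions. Let $H_\alpha$,
$\alpha\in\mathbb Z_+^n$, be the Hermite polynomials, normalized to form an
orthonormal basis of $L_2$ of the Gaussian measure. Thus $H_0=1$ and
$H_{e_i}(x)=x_i$. Write $|\alpha|=\sum_i\alpha_i$. For a square integrable function
$f$, scalar or vector valued, and for $0\le t<1$, put
\[
f_\alpha=\E H_\alpha(g)f(g),\qquad P_tf(x)=\E f(tx+\sqrt{1-t^2}\,g).
\]
Then
\begin{equation}\label{herm}
(P_tf)_\alpha=t^{|\alpha|}f_\alpha,\qquad
(\partial_if)_\alpha=\sqrt{\alpha_i+1}\,f_{\alpha+e_i}.
\end{equation}
The first identity is Mehler's formula. The second is Gaussian integration by
parts, and we need it only for smooth bounded $f$ with bounded derivatives.

For bounded measurable maps $u,v:\Rn\to\Rn$, Parseval's identity gives
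\begin{equation}\label{F}
F(t):=\E\pr{u(g)}{P_tv(g)}=\sum_{k\ge0}a_kt^k,
\qquad a_k=\sum_{|\alpha|=k}\pr{u_\alpha}{v_\alpha},
\end{equation}
and $\sum_k|a_k|<\infty$ by the Cauchy--Schwarz inequality.

\begin{lemma}\label{mono}
Let $u=\nabla\varphi$ and $v=\nabla\psi$ almost everywhere, where $\varphi$ and
$\psi$ are convex Lipschitz functions on $\Rn$. Then $F$ is non-decreasing on
$[0,1)$.
\end{lemma}

\begin{proof}
Fix $0<r<1$. The map $P_ru$ is a rescaled convolution of a bounded map with a
Gaussian density, so it is smooth and bounded, with bounded derivatives. It is the
gradient of $r^{-1}P_r\varphi$, which is convex as an average of convex functions.
Hence the Jacobian matrix of $P_ru$ is symmetric and positive semidefinite at every
point. The same holds for $P_rv$. The product of two such matrices has non-negative
trace, so by \eqref{herm} and Parseval's identity
\[
0\le\sum_{i=1}^n\E\pr{\partial_iP_ru(g)}{\partial_iP_rv(g)}
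=\sum_\alpha|\alpha|\,r^{2|\alpha|}\pr{u_\alpha}{v_\alpha}=r^2F'(r^2).\qedhere
\]
\end{proof}

\section{An estimate for the linear coefficient}

A.~A.~Markov's inequality (see \cite[Section 5.1]{BE}) states that a real
polynomial $p$ of degree at most $m$ satisfies
\[
\max_I|p'|\le\frac{2m^2}{L}\,\max_I|p|
\]
on every closed interval $I$ of length $L$.

\begin{lemma}\label{coef}
Let $A\ge2$ and let $F(t)=\sum_{k\ge0}a_kt^k$ be a real power series with
$\sum_k|a_k|\le A$. If $|F|\le1$ on $[0,1/2]$, then
\[
|a_1|\le8\log_2^2A.
\]
\end{lemma}

\begin{proof}
Put $m=\lfloor\log_2A\rfloor\ge1$ and $p(t)=\sum_{k\le m}a_kt^k$. On $[0,1/2]$ we
have $|F-p|\le2^{-m-1}A\le1$, so $|p|\le2$ there. By Markov's inequality,
$|a_1|=|p'(0)|\le8m^2$.
\end{proof}

\begin{remark}
For the exponent $1/3$ even Markov's inequality can be avoided. If $0<t\le1/4$, the
identity
\[
4F(t)-F(2t)-3F(0)=2a_1t-\sum_{k\ge3}(2^k-4)a_kt^k
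\]
gives $|a_1|\le4/t+4At^2$. With $t=\frac14A^{-1/3}$ we get $|a_1|\le17A^{1/3}$. Used
in place of Lemma \ref{coef} below, this already yields
$M(K)M^*(K)\le Cd_K^{1/3}\le Cn^{1/3}$.
\end{remark}

\section{Proof of the $MM^*$-estimate}

The function $h_K$ is convex and Lipschitz, hence differentiable almost everywhere.
At a point of differentiability,
\begin{equation}\label{grad}
\nabla h_K(x)\in K\qquad\text{and}\qquad\pr{\nabla h_K(x)}{x}=h_K(x).
\end{equation}
Indeed, choose $y\in K$ with $\pr xy=h_K(x)$. The non-negative function
$h_K-\pr{\cdot}{y}$ vanishes at $x$, so $\nabla h_K(x)=y$.

We use the position of minimal mean width. The next lemma is the Gaussian form of
the condition found for it by Giannopoulos and Milman \cite{GM}.

\begin{lemma}\label{pos}
Every convex body in $\Rn$ has an invertible linear image $K$ such that
\begin{equation}\label{iso}
\E g_i\nabla h_K(g)=\frac{\ell^*(K)}{n}\,e_i,\qquad i=1,\dots,n.
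\end{equation}
All shifts of $K$ satisfy \eqref{iso} as well.
\end{lemma}

\begin{proof}
Let $K_0$ be the given body. It contains a ball of some radius $\rho>0$, so
\[
\ell^*(TK_0)=\E h_{K_0}(T^*g)\ge\rho\,\E|T^*g|\ge\rho\sqrt{2/\pi}\,\|T\|.
\]
Therefore the continuous function $T\mapsto\ell^*(TK_0)$ attains its minimum on
$\{\det T=1\}$. Let $K=TK_0$ for a minimizing $T$.

If $\tr S=0$, then $\det e^{\tau S}=1$, so $\tau\mapsto\E h_K(e^{\tau S}g)$ is
minimal at $\tau=0$. Since $h_K$ is Lipschitz, we may differentiate under the
expectation and get $\E\pr{\nabla h_K(g)}{Sg}=0$. Thus the matrix
$\big(\E g_i\,\partial_jh_K(g)\big)_{i,j}$ is orthogonal to all matrices of trace
zero, and so it is a multiple of the identity. By \eqref{grad} its trace is
$\ell^*(K)$, which proves \eqref{iso}. A shift of $K$ adds a constant vector to
$\nabla h_K$ and changes neither side of \eqref{iso}.
\end{proof}

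\begin{proof}[Proof of Theorem \ref{main}]
Take $K$ as in Lemma \ref{pos} and fix $d>d_K$. There are an ellipsoid
$\mathcal E=SB_2^n$ and points $z,z'$ such that
\[
z+\mathcal E\subset K\subset z'+d\,\mathcal E.
\]
Let $s=\E\nabla h_K(g)$ be the Steiner point of $K$. It belongs to $K$ by
\eqref{grad}, and it moves together with $K$ under shifts. Shift $K$ so that the
origin is the midpoint of $s$ and $z$, that is, $s=-z$. Then
\begin{equation}\label{sand}
\tfrac12\mathcal E=\tfrac12s+\tfrac12(z+\mathcal E)\subset K\subset K-K\subset2d\,\mathcal E.
\end{equation}
In particular, $0$ is an interior point of $K$.

Put $u=\nabla h_{K^\circ}$ and $v=\nabla h_K$, and define $F$ and $a_k$ by
\eqref{F}. By \eqref{grad}, $u$ takes values in $K^\circ$ and $v$ takes values in
$K$. By \eqref{iso}, and by \eqref{grad} for $K^\circ$,
\begin{equation}\label{a1}
a_1=\sum_{i=1}^n\pr{\E g_iu(g)}{\E g_iv(g)}
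=\frac{\ell^*(K)}{n}\,\E\pr{u(g)}{g}=\frac{\ell(K)\ell^*(K)}{n}.
\end{equation}
It remains to check the two hypotheses of Lemma \ref{coef}.

Since $K$ is convex, the average $P_tv$ also takes values in $K$. Hence
$F(t)\le1$. Since $P_0v=s=-z$ and $z\in K$, Lemma \ref{mono} gives
\[
F(t)\ge F(0)=-\E\pr{u(g)}{z}\ge-1.
\]
So $|F|\le1$ on $[0,1)$.

By \eqref{sand} we have $|S^*u|\le2$ and $|S^{-1}v|\le2d$. The Cauchy--Schwarz
inequality and Parseval's identity yield
\[
\sum_k|a_k|\le\sum_\alpha|S^*u_\alpha|\,|S^{-1}v_\alpha|
\le\big(\E|S^*u(g)|^2\big)^{1/2}\big(\E|S^{-1}v(g)|^2\big)^{1/2}\le4d.
\]

Lemma \ref{coef} and \eqref{a1} now give $\ell(K)\ell^*(K)\le8n\log_2^2(4d)$. In
fact the proof of that lemma gives $8n\lfloor\log_2(4d)\rfloor^2$, and this equals
$8n\lfloor\log_2(4d_K)\rfloor^2$ if $d$ was chosen close enough to $d_K$.
\end{proof}

\section{Distances between convex bodies}

The passage from $MM^*$ to distances by a random rotation is due to Benyamini and
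Gordon \cite{BG}, and was applied to non-symmetric bodies in \cite{R} and
\cite{BK}. We include it for completeness. It relies on Chevet's inequality, in the
following form \cite[Theorem 8.7.1]{V}.

\begin{theorem}\label{chevet}
Let $\Gamma$ be an $n\times n$ matrix with independent standard Gaussian entries,
and let $X,Y\subset\Rn$ be convex bodies. Put $r(X)=\max_{x\in X}|x|$. Then
\[
\E\max_{x\in X,\,y\in Y}\pr{\Gamma x}{y}\le C\big(r(X)\ell^*(Y)+r(Y)\ell^*(X)\big).
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{dist}]
Place both $K$ and $D$ as in Theorem \ref{main}. For a matrix $T$ put
\[
\|T:K\to D\|=\max_{x\in K}\|Tx\|_D=\max_{x\in K,\,y\in D^\circ}\pr{Tx}{y}.
\]
This is a convex and positively homogeneous function of $T$. If $0\in X$, then
$h_X(g)\ge\max(\pr gx,0)$ for all $x\in X$, so $r(X)\le\sqrt{2\pi}\,\ell^*(X)$. Thus
Theorem \ref{chevet}, applied to $K$ and $D^\circ$, gives
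\[
\E\|\Gamma:K\to D\|\le C\ell^*(K)\ell(D).
\]

Let $W=(\Gamma^*\Gamma)^{1/2}$, and let $U$ be a Haar distributed orthogonal matrix
independent of $W$. By rotation invariance, $UW$ has the same distribution as
$\Gamma$, and $\E W=\delta\cdot\mathrm{id}$ for some $\delta>0$. We have
$\E\tr W^2=n^2$ and $\E\tr W^4=2n^3+n^2\le3n^3$. H\"older's inequality
$(\E\tr W^2)^3\le(\E\tr W)^2\,\E\tr W^4$ then shows that $\delta^2\ge n/3$. By
Jensen's inequality with respect to $W$,
\[
\E\|U:K\to D\|\le\frac1\delta\,\E\|\Gamma:K\to D\|\le\frac{C}{\sqrt n}\,\ell^*(K)\ell(D).
\]
Since $U^{-1}$ is also Haar distributed, the same argument gives
\[
\E\|U^{-1}:D\to K\|\le\frac{C}{\sqrt n}\,\ell^*(D)\ell(K).
\]

Each of the quantities $\lambda=\|U:K\to D\|$ and $\mu=\|U^{-1}:D\to K\|$ exceeds
three times its mean with probability at most $1/3$. Fix $U$ for which neither
does. Then $\lambda^{-1}UK\subset D\subset\mu UK$, so
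\[
d(K,D)\le\lambda\mu\le\frac Cn\,\ell(K)\ell^*(K)\cdot\ell(D)\ell^*(D).
\]
Theorem \ref{main} and John's bound complete the proof.
\end{proof}

\end{document}
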